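# The inverse Dias da Silva–Hamidoune theorem and Sun's conjecture on restricted value sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the extremal sets in the Dias da Silva–Hamidoune theorem for any number $h$ of summands. Let $A$ be a subset of a finite abelian group, let $3\le h\le |A|-3$, and suppose that $h(|A|-h)+1$ is smaller than every prime divisor of the group order. If the sums of $h$ distinct elements of $A$ take exactly this many values, then $A$ is an arithmetic progression or a copy of one of two sporadic sets, in $\mathbb Z/11$ and $\mathbb Z/17$. We also settle Z.-W. Sun's polynomial extension of the Erdős–Heilbronn conjecture, for every field, degree and choice of coefficients.

## 1. Introduction

Throughout, $A$ is a set with $m$ elements.

### The inverse problem

Let $\Gamma$ be a finite abelian group and $p(\Gamma)$ the least prime divisor of its order. For $A\subseteq\Gamma$, let $h^\wedge A$ be the set of sums of $h$ distinct elements of $A$. Then
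$$|h^\wedge A|\ge\min\{p(\Gamma),\ h(m-h)+1\}.\tag{1}$$
For $\Gamma=\mathbb Z/p$ this is the theorem of Dias da Silva and Hamidoune [5], which settled the Erdős–Heilbronn conjecture; see also [2]. For general $\Gamma$ it is due to Károlyi when $h=2$ and to Du and Pan [6] for all $h$.

The inverse problem asks when equality holds. Nathanson [11] solved the analogous problem for integers. Károlyi [9] showed that for $h=2$, $m\ge5$ and $2m-3<p(\Gamma)$, only arithmetic progressions are extremal. Bajnok [3] conjectured the same for all $2\le h\le m-2$ with $m\ge5$ and $h(m-h)+1<p(\Gamma)$. Taking complements interchanges $h$ and $m-h$, so the remaining range is $3\le h\le m-3$. To my knowledge it was open even in $\mathbb Z/p$. We show that the conjecture holds apart from exactly two sets,
$$B_{11}=\{0,1,3,4,5,9\}\subset\mathbb Z/11,\qquad B_{17}=\{\pm1,\pm2,\pm4,\pm8\}\subset\mathbb Z/17 .$$

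**Theorem 1.** *Let $A\subseteq\Gamma$, $3\le h\le m-3$ and $h(m-h)+1<p(\Gamma)$. Then $|h^\wedge A|=h(m-h)+1$ if and only if either*

- *$A$ is an arithmetic progression, or*
- *$A$ is a translate of the image of $B_p$ under an embedding $\mathbb Z/p\to\Gamma$, where $(p,h)$ is $(11,3)$, $(17,3)$ or $(17,5)$.*

We also prove Bajnok's companion conjecture [3], which concerns the other term of the minimum in (1).

**Theorem 2.** *Let $A\subseteq\Gamma$, $2\le h\le m-2$ and $m\le p(\Gamma)<h(m-h)+1$. Then $|h^\wedge A|=p(\Gamma)$ if and only if $A$ lies in a coset of a subgroup of order $p(\Gamma)$.*

We do not treat the boundary case $p(\Gamma)=h(m-h)+1$. In $\mathbb Z/p$, every $m$-set is then extremal.

### Sun's conjecture

Let $F$ be a field of characteristic $p$, with $p=\infty$ in characteristic zero. Let $A\subseteq F$, $1\le n\le m$, and
$$f=a_1x_1^k+\dots+a_nx_n^k+g(x_1,\dots,x_n),\qquad a_i\in F^*,\quad \deg g<k.$$
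Let $V$ be the set of values of $f$ at $n$-tuples of distinct elements of $A$. Let $s,t$ be the least nonnegative residues of $n$ and $m-n$ modulo $k$. Sun [14, Conjecture 1.1] conjectured that, for $n>k$,
$$|V|\ge\min\Big\{p-\delta,\ \frac{n(m-n)-st}{k}+1\Big\},$$
where $\delta=1$ if $n=2$ and $a_1=-a_2$, and $\delta=0$ otherwise.

Sun proved the bound $\min\{p,m-n+1\}$. Pan and Sun [12] proved the conjecture when $a_1=\dots=a_n$. Sun and Zhao [15] proved it when $k=1$ and $p\ge n(3n-5)/2$. They also recorded a counterexample with $p=n+1$, and added the hypothesis $p\ne n+1$ to the conjecture. We prove the amended conjecture in a sharper form, and show that their counterexample has the only coefficient pattern for which the original can fail.

**Theorem 3.** *Put $N=\frac{n(m-n)-st}{k}+\max\{0,s+t-k\}$. Then $|V|\ge\min\{p,N+1\}$, except possibly when $k=1$ and*

1. *$n=2$ and $a_1=-a_2$, or*
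2. *$m=p=n+1$ and $(a_1,\dots,a_n)$ is a permutation of $(c,\dots,c,2c)$.*

*In these cases $|V|\ge\min\{p-1,N+1\}$.*

The value $N+1$ is attained in [14, Example 4.1], and both exceptions occur for $A=\mathbb F_p$ with $p$ odd.

For linear forms we prove more. For $a\in F^m$, with zero entries allowed, put
$$D(a)=\#\{i<j:\ a_i\ne a_j\}.$$
Call $a$ a *difference vector* if $p\neq2$, $m\ge3$, and $a$ is a permutation of $(c+d,c-d,c,\dots,c)$ with $d\ne0$. Call $a$ *balanced* if $\sum_{j:\,a_j\ne a_i}(a_i-a_j)^{-1}=0$ for every $i$.

**Theorem 4.** *As $(x_1,\dots,x_m)$ runs over the orderings of $A$, the sum $\sum a_ix_i$ takes at least $\min\{p,D(a)+1\}$ values, except possibly when $a$ is a difference vector, or $a$ is balanced and $D(a)=p$. It always takes at least $\min\{p-1,D(a)+1\}$ values.*

The second exception is also needed. The vector $(1,-2,-2,0,0,0)$ has $D=11$ and misses the value $0$ on $B_{11}$.

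For $a\in\{0,1\}^m$, Theorem 4 is the Dias da Silva–Hamidoune theorem. The case $A=F=\mathbb F_q$ was studied in [8]. In characteristic zero with all $a_i$ distinct, a bound of the larger order $m^3$ is known [4].

### Method

Like Károlyi [9], we extract information about $A$ from the lower-order terms in the polynomial method. We compare $\prod_{a\in A}(x-a)$ with the corresponding polynomial for a progression. The first coefficient at which they differ gives an identity that no longer involves $A$. Differential operators show that this identity fails outside the two sporadic cases. The argument allows repeated roots, and this gives the passage to all finite abelian groups.

Sections 2–4 prove Theorems 1 and 2. Sections 5 and 6, which are independent of them, prove Theorems 4 and 3.

## 2. Algebraic preliminaries

Let $K$ be a field of characteristic $p>0$. Let $2\le u\le v$, $m=u+v$ and $D=uv$. In variables $x_1,\dots,x_u$ put
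$$\Delta=\prod_{i<j}(x_j-x_i),\qquad P_j=\sum_i x_i^j\quad(j\in\mathbb Z),\qquad \ell=P_1.$$
Let $\mathcal N$ be the span of the Laurent monomials having at least one exponent $\ge m$. For symmetric Laurent polynomials, write $\varphi\equiv\psi$ if $(\varphi-\psi)\Delta\in\mathcal N$. Such a relation may be multiplied by any symmetric polynomial.

The symmetric polynomials modulo $\equiv$ form a graded ring $R=R_{u,v}=\bigoplus_{j=0}^DR^j$, the cohomology ring of a Grassmannian. We use the following standard facts [7, 10].

**(R1)** The Schur polynomials $s_\lambda$ with $\lambda$ in the $u\times v$ box form a basis of $R$, and the others vanish in $R$. For $j\ge1$,
$$\ell^j=\sum_{|\lambda|=j}d_\lambda s_\lambda,\qquad P_j=\sum_i(-1)^is_{(j-i,1^i)},$$
where $d_\lambda$ is $j!$ divided by the product of the hook lengths of $\lambda$. In particular $\ell^j\not\equiv0$ for $j\le\min\{D,p-1\}$.

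**(R2)** $R=K[e_1,\dots,e_u]/(h_{v+1},\dots,h_m)$, where $e_i$ and $h_i$ are the elementary and complete symmetric polynomials. The pairing $R^j\times R^{D-j}\to R^D$ is perfect. For $u'\le u$ and $v'\le v$, there is a ring map $R_{u,v}\to R_{u',v'}$ preserving every $P_j$ with $j\ge1$.

**(R3)** Multiplication by $\Delta$ identifies $R$ with $\bigwedge^u(K[x]/(x^m))$. Under this identification, $P_j$ acts as the derivation induced by multiplication by $x^j$.

For a monic $f\in K[x]$ of degree $m$ and a symmetric polynomial $\varphi$, write $\varphi\equiv_f0$ if $\varphi\Delta\in(f(x_1),\dots,f(x_u))$. If $f$ has $m$ distinct roots in $K$, this just says that $\varphi$ vanishes at all $u$-tuples of distinct roots [1]. Let
$$W_f=\prod_i\frac{x_i^m}{f(x_i)}=1+\cdots,$$
expanded as a power series in the $x_i^{-1}$.

**Lemma 5.** *If $\varphi\equiv_f0$, then every homogeneous component of $\varphi W_f$ is $\equiv0$. In particular, the top homogeneous component of $\varphi$ is $\equiv0$.*

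*Proof.* Write $\varphi\Delta=\sum g_if(x_i)$. Every monomial of $g_if(x_i)W_f$ has $x_i$-exponent at least $m$. ∎

**Lemma 6.** *Suppose that $v\ge3$, $m\le p$, and $\ell^p-H(\ell)\equiv_f0$ with $\deg H\le\min\{D,p-1\}$. Then $f$ divides a polynomial $x^p-\lambda x-\mu$. In particular, $f$ is squarefree or has only one distinct root.*

*Proof.* For $2\le j\le m-1$, the elements $P_j$ and $\ell^j$ are linearly independent in $R$. For $j=2,3$, compare the coefficients of $s_{(j)}$ and $s_{(j-1,1)}$ in (R1), noting that $p\ge5$. For $j\ge4$, use the fact that the box contains both a hook and a non-hook of size $j$.

Let $r$ be the remainder of $x^p$ modulo $f$. Since $\ell^p=\sum x_i^p$, we have $\sum r(x_i)-H(\ell)\equiv_f0$. If $\deg r\ge2$, apply Lemma 5 in degree $\max\{\deg r,\deg H\}$. The result contradicts either this independence or (R1). ∎

The next lemma connects groups with polynomials.

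**Lemma 7.** *Suppose that $A-A$ generates $\Gamma$ and that $|u^\wedge A|\le p(\Gamma)$. Let $\pi:\Gamma\to\mathbb F_p$ be a surjective homomorphism, and put*
$$f(x)=\prod_{a\in A}(x-\pi(a)),\qquad G(z)=\prod_{s\in u^\wedge A}(z-\pi(s)).$$
*Then $f$ has at least two distinct roots, and $G(\ell)\equiv_f0$.*

*Proof.* The map $\pi$ is nonconstant on $A$, hence also on $u^\wedge A$. So every root of $G$ has multiplicity less than $p(\Gamma)$.

Let $A_i$ be the nonempty fibres of $\pi$ on $A$, with images $b_i$ and sizes $m_i$. It suffices to show that $G(\ell)$ kills
$$\bigwedge\nolimits^u\big(\mathbb F_p[x]/(f)\big)=\bigoplus_{\sum u_i=u}\ \bigotimes_i\bigwedge\nolimits^{u_i}\big(\mathbb F_p[x]/(x-b_i)^{m_i}\big),$$
where $\ell$ acts as the derivation induced by $x$.

Fix a nonzero summand, and put $c=\sum u_ib_i$ and $d=\sum u_i(m_i-u_i)$. Grade the summand by powers of the $x-b_i$. Its highest and lowest degrees differ by $d$, and $\ell-c$ raises degree by one. Thus $(\ell-c)^{d+1}$ kills it.

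The set $\sum_i u_i^\wedge A_i\subseteq u^\wedge A$ lies over $c$. It has at least $\min\{p(\Gamma),d+1\}$ elements, by (1) and the inequality $|X+Y|\ge\min\{p(\Gamma),|X|+|Y|-1\}$, which follows from Kneser's theorem. Hence $(z-c)^{d+1}$ divides $G$. ∎

## 3. Rigidity

In this section $3\le u\le v$ and $p\ge D+2$. Note that $2m\le D+3$, with equality only for $u=v=3$.

Call a monic $f$ of degree $m$ *critical* if $G(\ell)\equiv_f0$ for some monic $G$ of degree $D+1$. This property is preserved by affine changes of the roots.

**Proposition 8.** *Let $f$ be critical and split over $\mathbb F_p$, with at least two distinct roots. Then $f$ is squarefree. Its set of roots is an arithmetic progression, or else $(u,v,p)\in\{(3,3,11),(3,5,17)\}$ and it is an affine image of $B_p$.*

The proof takes four lemmas.

**Lemma 9.** *If $f\ne\tilde f$ are critical and $\deg(f-\tilde f)=m-k$, then for some $\gamma\in K$,*
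$$P_{-k}\,\ell^{D+1}\equiv\gamma\,\ell^{D+1-k}.\tag{2}$$

*Proof.* Let $G,\tilde G$ be the corresponding polynomials. We have $W_f-W_{\tilde f}=\varepsilon P_{-k}+{}$terms of lower degree, with $\varepsilon\ne0$. By Lemma 5, every homogeneous component of
$$(G-\tilde G)(\ell)\,W_f+\tilde G(\ell)\,(W_f-W_{\tilde f})$$
is $\equiv0$. Put $j=\deg(G-\tilde G)\le D$. If $j>D+1-k$, the top component gives $\ell^j\equiv0$, contrary to (R1). So $j\le D+1-k$, and the component of degree $D+1-k$ gives (2). ∎

**Lemma 10.** *If $p>D+2$ and $5\le k\le m$, then (2) is impossible.*

*Proof.* For $i\ge1$, the derivation $L_i=\sum_sx_s^{i+1}\partial/\partial x_s$ preserves $\mathcal N$, and $L_i\Delta/\Delta$ is a symmetric polynomial. So $L_i$ preserves the relation $\equiv$. Also $L_iP_j=jP_{i+j}$.

Apply $\ell L_i-(D+1)P_{i+1}$ to (2) and divide by $-k$. This gives
$$\varphi_i:=P_{i-k}\ell^{D+2}-\gamma P_{i+1}\ell^{D+1-k}\equiv0.$$
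A direct calculation then gives
$$0\equiv\ell L_1\varphi_1-(D+2)P_2\varphi_1+(k-1)\ell\varphi_2=\gamma(k+1)(P_2^2-P_3\ell)\ell^{D+1-k}.$$
Multiplying by $\ell^{k-5}/(k+1)$, we get
$$\gamma\,(P_2^2\ell^{D-4}-P_3\ell^{D-3})\equiv0.\tag{3}$$

Let $\chi$ be the character of $S_D$ of rectangular shape $(v^u)$. The coefficient of $s_{(v^u)}$ in the bracket in (3) is $\chi(2,2)-\chi(3)$, where fixed points are omitted from cycle types.

To compute it, let $C_2,C_3,C_{22}$ be the scalars by which the corresponding class sums act. In terms of the contents $c$ of the cells of the rectangle, the classical formulas are
$$C_2=\sum c,\qquad C_3=\sum c^2-\binom D2,\qquad C_2^2=\binom D2+3C_3+2C_{22}.$$
With $w=v-u$, these give $2C_2=Dw$ and $3C_3=D(w^2-D+1)$. The classes of types $(3)$ and $(2,2)$ have sizes $2\binom D3$ and $3\binom D4$. It follows that
$$\chi(2,2)-\chi(3)=\chi(1)\,\frac{(u^2-1)(v^2-1)}{(D-1)(D-2)(D-3)}.$$
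This is nonzero modulo $p$, since $\chi(1)$ divides $D!$. Therefore $\gamma=0$, and $\varphi_{k-2}\equiv0$ becomes $P_{-2}\ell^{D+2}\equiv0$.

Now use Frobenius's formula $[x^\alpha]\,\ell^j\Delta=j!\,\Delta(\alpha)/\prod\alpha_i!$, valid for $|\alpha|=j+\binom u2$. Only two terms contribute to the coefficient of $x_1^vx_2^{v+1}\cdots x_u^{m-1}$ in $P_{-2}\ell^{D+2}\Delta$. That coefficient is
$$\chi(1)(D+1)(D+2)\left(\frac{u(u+1)}{2m(m+1)}-\frac{u(u-1)}{2m(m-1)}\right)=\chi(1)\frac{D(D+1)(D+2)}{m(m^2-1)}.$$
It is nonzero modulo $p$, a contradiction. ∎

A second obstruction handles $k=3,4$ and the case $p=D+2$.

**Lemma 11.** *If (2) holds with $k\ge2$ and $2k\le D+2$, then $P_{k-1}\in\ell R$.*

*Proof.* We first check that multiplication by $\ell^{D-2j}$ is injective on $R^j$ for $2j\le D$. This is the usual $\mathfrak{sl}_2$ argument, as in [13]. Using (R3), let $Y$ be the derivation induced by $x^i\mapsto i(m-i)x^{i-1}$. Then $[\ell,Y]$ acts on $R^j$ as $2j-D$. For $z\in R^j$ and $n=D-2j$, it follows that
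$$Y\ell^sz=\ell^sYz+s(n-s+1)\ell^{s-1}z.$$
If $\ell^nz=0$, then $\ell^{n+2}Yz=0$, so $Yz=0$ by induction on $j$. Hence $0=Y^n\ell^nz=(n!)^2z$, and $z=0$.

Our hypotheses imply $m+k\le D+2\le p$. So there is a polynomial $Z$ of degree at most $2k-1$ that equals $0$ at $0,\dots,k-1$ and equals $1$ at $m,\dots,m+k-1$. Its difference $\nabla Z(y)=Z(y+1)-Z(y)$ is nonzero and has $2k-2$ roots. Thus $\deg Z=2k-1$. Define
$$T=\sum_sx_s^{-k}Z(x_s\,\partial/\partial x_s).$$
By the zeros of $Z$, this operator maps polynomials to polynomials. It preserves antisymmetry.

If $x^\alpha$ has an exponent $\ge m$, then $Tx^\alpha-P_{-k}x^\alpha\in\mathcal N$. Indeed, $x_s^{-k}x^\alpha\notin\mathcal N$ forces $m\le\alpha_s<m+k$, and then $Z(\alpha_s)=1$. Since $\ell^{D+1}\Delta\in\mathcal N$, relation (2) gives
$$T(\ell^{D+1}\Delta)-\gamma\ell^{D+1-k}\Delta\in\mathcal N.$$

Put $T_0=T$ and $T_i=[T_{i-1},\ell]=\sum_sx_s^{i-k}(\nabla^iZ)(x_s\,\partial/\partial x_s)$. Each $T_i\Delta$ is $\Delta$ times a symmetric polynomial. Moreover, $T_{2k-1}$ is a nonzero multiple of $P_{k-1}$, and $T_{2k}=0$. The identity
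$$T\ell^{D+1}=\sum_i\binom{D+1}i\ell^{D+1-i}T_i$$
therefore yields $\ell^{D-2(k-1)}(cP_{k-1}+\ell\psi)\equiv0$ for some $c\ne0$ and $\psi\in R^{k-2}$. Injectivity completes the proof. ∎

**Lemma 12.** *We have $P_2,P_3\notin\ell R$. If $p=D+2$, then $P_j\notin\ell R$ for all $2\le j\le m-1$, except possibly when $(u,v,j)$ is $(3,3,4)$, $(3,3,5)$ or $(3,5,7)$.*

*Proof.* By (R2), it suffices to prove non-membership for a smaller box.

First consider $R_{3,w}/(\ell)=K[e_2,e_3]/(h_{w+1},h_{w+2},h_{w+3})$, in a degree $j<p$ with $2\le j\le w+2$. There is no relation in this degree if $j\le w$. Otherwise the only relation is $h_j$. When $e_1=0$,
$$h_j=\sum_{2a+3b=j}\binom{a+b}a(-e_2)^ae_3^b,\qquad P_j=\sum_{2a+3b=j}\frac j{a+b}\binom{a+b}a(-e_2)^ae_3^b.$$
So $P_j\ne0$, and $P_j$ is not proportional to $h_j$ if the sums have at least two terms. Thus, in this range of degrees,
$$P_j\notin\ell R_{3,w}\quad\text{if } j\le w,\ \ j=6,\ \text{ or } j\ge8.\tag{4}$$
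This proves the first assertion.

If $p=D+2$, then $u$ and $v$ are odd, and (4) settles the case $u=3$. Let $u\ge5$. Then $v\ge7$, because $27$ is not prime, so (4) settles all $j\le v+2$.

For $j\ge v+3$, choose $v'\in\{v-1,v\}$ such that $u'=j+1-v'$ is odd. Then $5\le u'\le u$. Put $M=K[x]/(x^{j+1})$. By (4) with $w=j-2$ and the duality in (R2), there is $z\in\bigwedge^3M$ with
$$\ell z=0,\qquad P_jz=x^{j-2}\wedge x^{j-1}\wedge x^j.$$

Let $n$ be the odd member of $\{j,j+1\}$, and put $\kappa=\sum_{0\le i<n/2}(-1)^ix^i\wedge x^{n-i}\in\bigwedge^2M$. As an antisymmetric polynomial, $\kappa=(y^{n+1}-x^{n+1})/(x+y)$, so $\ell\kappa=0$. Also $P_j\kappa=0$. For odd $j$ this holds because $x+y$ divides $x^j+y^j$, and for even $j$ it holds by degree.

The element $\kappa$ has $\lfloor(j+1)/2\rfloor$ nonzero terms, involving disjoint pairs of basis vectors. Put $s=(u'-3)/2$. Since $s+3\le\lfloor(j+1)/2\rfloor$ and $s<p$, we have $(P_jz)\wedge\kappa^s\ne0$. Thus $z\wedge\kappa^s\in\bigwedge^{u'}M$ is killed by $\ell$ but not by $P_j$. Hence $P_j\notin\ell R_{u',v'}$. ∎

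*Proof of Proposition 8.* Work over $\overline{\mathbb F}_p$, and translate so that the roots of $f$ sum to zero. For $\delta\in\mathbb F_p$ put
$$f_\delta=\prod_{i=1}^m\big(x-(2i-m-1)\sqrt\delta\big).$$
This polynomial is critical. For $\delta\ne0$ its roots form a progression, with $D+1$ restricted sums. For $\delta=0$ take $G=z^{D+1}$.

The squares of the roots of $f_\delta$ sum to $\delta m(m^2-1)/3$. So we may choose $\delta$ such that $\deg(f-f_\delta)\le m-3$. If $f=f_\delta$, we are done.

Otherwise $\deg(f-f_\delta)=m-k$ with $3\le k\le m$. Lemmas 9–12 leave only two cases:
$$(u,v,p)=(3,3,11),\ k\in\{5,6\};\qquad (u,v,p)=(3,5,17),\ k=8.$$
In both, $f$ is squarefree by Lemma 6, applied with $H$ the remainder of $z^p$ modulo $G$.

*The case $p=11$.* Here $f=x^6-2\delta x^4+6\delta^2x^2+\alpha x+\beta$, and so
$$(x^{11}-x)/f=x^5+2\delta x^3-2\delta^2x-\alpha.$$
The non-roots of $f$ in $\mathbb F_{11}$ therefore form a five-element fibre of the odd function $w(x)=x^5+2\delta x^3-2\delta^2x$. After scaling, $\delta\in\{0,1,-1\}$.

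- If $\delta=0$, the fibre is a coset of the group of nonzero squares, so the roots form a dilate of $B_{11}$.
- If $\delta=1$, the values $w(1),\dots,w(5)$ are $1,0,5,0,-1$. The only five-element fibre is $\{0,\pm2,\pm4\}$, whose complement is a progression.
- If $\delta=-1$, these values are $-3,1,-4,-3,5$, and there is no such fibre.

*The case $p=17$.* Here $f=x^8+\delta x^6+2\delta^2x^4+4\delta^3x^2+\beta$. If $\delta=0$, the roots form a dilate of $B_{17}$.

Otherwise the roots give four distinct values of $y=x^2/\delta$, all in one fibre of $y^4+y^3+2y^2+4y$. The values of this polynomial at $y=0,1,\dots,16$ are
$$0,8,6,2,11,4,10,14,8,8,3,6,3,4,9,8,15.$$
Only $8$ occurs four times, and it corresponds to $f=f_\delta$. ∎

## 4. Proofs of Theorems 1 and 2

Put $u=\min\{h,m-h\}$ and $v=m-u$, so that $|h^\wedge A|=|u^\wedge A|$. In the "only if" directions, translate so that $0\in A$ and replace $\Gamma$ by $\langle A\rangle$. This cannot decrease $p(\Gamma)$.

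*Proof of Theorem 1.* Progressions are extremal. Neither $B_{11}$ nor $B_{17}$ has three distinct elements with sum zero, so by (1) they are extremal too.

Conversely, let $|u^\wedge A|=D+1$. Choose a surjection $\pi:\Gamma\to\mathbb F_p$; then $p\ge D+2$. By Lemma 7 and Proposition 8, $\pi$ is injective on $A$, and $\pi(A)$ is a progression or one of the sporadic sets.

By (1) in $\mathbb F_p$, the map $\pi$ is also injective on $u^\wedge A$. Adding $u-2$ further elements to both sides, we deduce that for distinct $a,b,c,d\in A$,
$$\pi(a+b)=\pi(c+d)\ \Longrightarrow\ a+b=c+d.\tag{5}$$

If $\pi(a_1),\dots,\pi(a_m)$ is a progression, then (5) gives $a_{i+1}-a_i=a_{j+1}-a_j$ whenever $|i-j|\ge2$. As $m\ge6$, the set $A$ is a progression.

In the remaining cases, translate $A$ and rescale $\pi$ so that $\pi(A)=B_p$. It suffices to show that $|\Gamma|\le p$.

For $p=11$, we may assume that the element of $A$ over $0$ is $0$. Let $b_i\in A$ lie over $3^i$, for $i\in\mathbb Z/5$. By (5), $b_i+b_{i+1}=b_{i-1}$. So $b_0$ and $b_1$ generate $\Gamma$. Periodicity gives $4b_0=5b_1$ and $5b_0=9b_1$. Hence $|\Gamma|\le36-25=11$.

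For $p=17$, let $b_i\in A$ lie over $2^i$, for $i\in\mathbb Z/8$. By (5),
$$b_i+b_{i+4}=b_{i+1}+b_{i+5},\qquad b_i+b_{i+1}=b_{i+2}+b_{i+4}.$$
Let $\zeta$ be a primitive complex eighth root of unity, and put $\xi=\zeta^3+\zeta^2+2\zeta+1$. These relations show that $\zeta^i\mapsto b_{i+1}-b_i$ defines a surjection $\mathbb Z[\zeta]/(\xi)\to\Gamma$. Since $(\zeta-1)\xi=(\zeta+1)(\zeta-2)$, the norm of $\xi$ is $17$. ∎

*Proof of Theorem 2.* Sufficiency follows from (1). For necessity, let $p=|u^\wedge A|$ be the least prime divisor of the order of the original group. Then $m\le p\le D$, and so $v\ge3$.

For any prime $q$ dividing $|\Gamma|$, Lemmas 7 and 5 give $\ell^p\equiv0$ in characteristic $q$. By (R1), $q\le p$. Hence $\Gamma$ is a $p$-group.

Choose a surjection $\pi:\Gamma\to\mathbb F_p$. It is injective on $A$ by Lemmas 7 and 6, and therefore on $u^\wedge A$ by (1). Suppose that $|\Gamma|>p$. Passing to a quotient through which $\pi$ factors, we may assume that $|\Gamma|=p^2$.

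If $\Gamma\cong(\mathbb F_{p^2},+)$, apply Lemma 6 over $\mathbb F_{p^2}$, with $f=\prod_{a\in A}(x-a)$ and $z^p-H(z)=\prod_{s\in u^\wedge A}(z-s)$. Since $0\in A$, the set $A$ lies in the kernel of some map $x\mapsto x^p-\lambda x$. This kernel is a proper subgroup, a contradiction.

If $\Gamma=\mathbb Z/p^2$, define $\theta:\Gamma\to\mathbb F_p$ by $\theta(y)=(y^p-y)/p$. By the injectivity of $\pi$, we can interpolate $\theta=r\circ\pi$ on $A$ and $\theta=H\circ\pi$ on $u^\wedge A$, with $\deg r,\deg H<p$. Let $C$ be the reduction modulo $p$ of the integer polynomial $(\ell^p-P_p)/p$. Since $\theta(\sum y_i)=C(y)+\sum\theta(y_i)$, we get
$$C+\sum_ir(x_i)-H(\ell)\equiv_f0,\qquad f=\prod_{a\in A}(x-\pi(a)).$$
Lemma 5 gives $C\equiv0$.

However, the box contains a partition $\lambda$ of $p$, and all its hook lengths are less than $m\le p$. In particular $\lambda$ is not a hook. By (R1), the coefficient of $s_\lambda$ in $C$ is $d_\lambda/p$, which is nonzero modulo $p$. This is again a contradiction. ∎

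## 5. Proof of Theorem 4

We return to the field $F$, where $p=\infty$ is allowed. From now on $\Delta$ is the Vandermonde product in $m$ variables. For $a\in F^m$, let $\nu(a)$ be the largest $j$ such that
$$\Big(\sum a_ix_i\Big)^j\Delta\notin(x_1^m,\dots,x_m^m).$$

If a polynomial vanishes on $A^m$, then its top homogeneous component lies in this ideal, by the Combinatorial Nullstellensatz [1]. Apply this to $\Delta\prod_c(\sum a_ix_i-c)$, where $c$ runs over the values counted in Theorem 4. It shows that there are at least $\nu(a)+1$ values. So Theorem 4 follows from the next proposition.

**Proposition 13.** *Always $\nu(a)\ge\min\{D(a),p-2\}$. Moreover $\nu(a)\ge\min\{D(a),p-1\}$, unless $p$ is an odd prime and either $a$ is a difference vector or $a$ is balanced with $D(a)=p$.*

*Proof.* Write $D=D(a)$. We may assume that $a$ is nonconstant, so $D\ge m-1$.

**Step 1: two properties of $\nu$.** Since $(\sum x_i)\Delta$ lies in the ideal, $\nu$ is invariant under affine changes of the entries of $a$. Also $\nu(a)\ge\nu(a')$ for every subvector $a'$. To see this for the deletion of $a_m$, translate so that $a_m=0$ and take the coefficient of $x_m^{m-1}$.

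Let $E_e$ be the homogeneous component of degree $e$ of
$$\Phi(t_1,\dots,t_m)=\prod_{i<j,\ a_i\ne a_j}\Big(1+\frac{t_i-t_j}{a_i-a_j}\Big).$$
We claim that if $m\le p$ and $N\le\min\{D,p-1\}$, then
$$\nu(a)\ge N\iff E_{D-N}\ne0.\tag{6}$$
Let $0\le\alpha_i<m$ and $|\alpha|=\binom m2-N$. The coefficient of $\prod x_i^{m-1-\alpha_i}$ in $(\sum a_ix_i)^N\Delta$ is
$$N!\det\left[\frac{a_i^{m-j-\alpha_i}}{(m-j-\alpha_i)!}\right]_{i,j=1}^m=\pm\frac{N!}{0!\,1!\cdots(m-1)!}\,(\partial^\alpha\Delta)(a),$$
where entries with a negative exponent are zero. Thus $\nu(a)\ge N$ exactly when $\Delta(a+t)$ has a nonzero component of degree $\binom m2-N$. But $\Delta(a+t)$ is a nonzero constant times $\Phi(t)\prod_{i<j,\,a_i=a_j}(t_j-t_i)$. This proves (6).

**Step 2: the case $D\le p$.** As $E_0=1$, (6) settles the case $D<p$. In particular, $\nu(a)\ge p-1$ whenever
$$a\text{ contains a subvector }(c,\dots,c,c')\text{ of length }p,\text{ with }c\ne c'.\tag{7}$$
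This settles $p=2$. Assume from now on that $p$ is odd and that (7) fails. Then any nonconstant subvector $a'$ of length $n\ge p$ has no entry repeated $n-1$ times, so
$$D(a')\ge2(n-2).\tag{8}$$

If $D=p$, then $m\le p$ by (8). By (6), $\nu(a)\ge p-1$ unless $E_1=0$, that is, unless $a$ is balanced. If $E_1=0$, then $-2E_2$ is the sum of the squares of the linear forms in $\Phi$. Its $t_it_j$-coefficient is nonzero whenever $a_i\ne a_j$. So $\nu(a)\ge p-2$.

A difference vector with $D>p$ contains one with $D=p$, so it too has $\nu\ge p-2$.

**Step 3: a minimal counterexample.** It remains to exclude a vector $a$ that is not a difference vector and has $D>p$ and $\nu(a)<p-1$. Take one with $m$ minimal. Note that $m\ge4$.

Every vector $a'$ obtained by deleting one entry has $D(a')\le p$. Otherwise minimality makes $a'$ a difference vector. Up to an affine change and reordering, we then have $a=(1,-1,c,0,\dots,0)$ with $c\ne0,-1$ and with $n$ zeros, where $2n+1>p$. Deleting $-1$ leaves a non-difference vector with at least $2n>p$ unequal pairs. This contradicts minimality.

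Next, $m\le p$. If not, apply (8) to a nonconstant subvector of length $m-1$. This forces $p=3$ and $m=4$, and the entries are distinct because (7) fails. By Step 2, every triple of entries is balanced, and hence has sum zero. This is impossible for four distinct entries.

Put $e=D-p+1\ge2$. By (6), $E_e=0$. Deleting an entry of multiplicity $\mu$ lowers $D$ by $m-\mu$, so
$$e\le m-\mu+1.\tag{9}$$

**Step 4: all entries distinct.** Here $\binom{m-1}2\le p$ and $4\le m\le p$. Thus $p\ge5$, $m<p$ and $\binom{m-1}2\ne p$. It follows that $e\le m-1$.

Put $P(x)=\prod(x-a_i)$. Setting all variables except $t_i$ to zero turns $\Phi$ into $P(a_i+t_i)/(t_iP'(a_i))$. So $E_e=0$ implies $P^{(e+1)}(a_i)=0$ for all $i$. But $P^{(e+1)}$ is a nonzero polynomial of degree less than $m$, a contradiction.

**Step 5: a repeated entry.** Translate a repeated entry to $0$. Let $c$ range over the nonzero values of the entries, and let $\mu_c$ be the multiplicity of $c$. Put
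$$Q(t)=\prod_c(1-t/c)^{\mu_c}=\sum q_it^i,\qquad Q_c(t)=\frac{Q(t)}{c-t}=\sum b_i^ct^i.$$
Let $d=\deg Q$. By (9), $e-1\le d<p$. We use the following observation.

$(*)$ *There is no $j$ with $0\le j\le d$ such that $q_j=0$ and $b_j^c=0$ for all $c$.*

Indeed, $Q'=-\sum\mu_cQ_c$ and $q_{j+1}=cb_{j+1}^c-b_j^c$. So such vanishing at an index $j<d$ propagates to $j+1$, and eventually gives $q_d=0$.

Fix $c$ and write $b_i=b_i^c$. In $\Phi$, keep two variables $t,t'$ belonging to entries $0$ and one variable $y$ belonging to an entry $c$. Set the others to zero. The result has the form
$$\big(Q(t)+yQ_c(t)\big)\big(Q(t')+yQ_c(t')\big)\big(1+\beta y+\beta'y^2+\cdots\big).$$
Since $E_e=0$, the coefficients of $y^0$, $y^1$ and $y^2$ give
$$q_iq_j=0\qquad(i+j=e),\tag{10}$$
$$\beta q_iq_j+b_iq_j+q_ib_j=0\qquad(i+j=e-1),\tag{11}$$
$$\beta'q_iq_j+\beta(b_iq_j+q_ib_j)+b_ib_j=0\qquad(i+j=e-2).\tag{12}$$

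These hold for every $c$. By (11) with $i=0$, together with $(*)$, we have $q_{e-1}\ne0$. Then (10) gives $q_1=0$, so $e\ge3$. Consequently $b_1=c^{-2}$ and $cb_2=q_2+c^{-2}$.

Now (12) with $i=1$ gives $b_{e-3}=-\beta q_{e-3}$. By $(*)$ again, $q_{e-3}\ne0$. Then (11) with $i=2$ reduces to $b_2=0$. Therefore
$$q_2=-c^{-2}\quad\text{for every nonzero entry }c.$$

So all nonzero entries lie in a single pair $\{c,-c\}$. Since $q_1=0$ and the multiplicities are less than $p$, we have $\mu_c=\mu_{-c}$. Thus $Q=(1-t^2/c^2)^{\mu_c}$, and the value of $q_2$ forces $\mu_c=1$. Hence $a$ is a difference vector, a contradiction. ∎

## 6. Proof of Theorem 3

**Lemma 14.** *Let $a=(a_1,\dots,a_n,0,\dots,0)\in F^m$, with $a_1,\dots,a_n\ne0$. If $\nu(a)<\min\{p-1,n(m-n)\}$, then $p$ is an odd prime, $\nu(a)=p-2$, and one of the conditions 1, 2 of Theorem 3 holds. In particular $a_1+\dots+a_n=0$.*

*Proof.* We have $D(a)=n(m-n)+D(a_1,\dots,a_n)$. By Proposition 13, $p$ is an odd prime, $\nu(a)=p-2$, $n(m-n)\ge p-1$, and $a$ is of one of the two exceptional types. Also (7) fails.

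Suppose that $a$ is a difference vector. Then either condition 1 holds, or $a$ is a permutation of $(c,\dots,c,2c,0)$. In the latter case $n\ge p-1$, and the failure of (7) gives $n=p-1$. This is condition 2.

Suppose that $a$ is balanced with $D(a)=p$. Then $D(a_1,\dots,a_n)\le1$. If it were $0$, we would have $n(m-n)=p$, and (7) would hold. So it is $1$, and $n=2$. Balance at a zero entry gives $a_1=-a_2$. ∎

This proves Theorem 3 for $k=1$. For $k\ge2$ we split exponents into residue classes, following Pan and Sun [12]. Pad the coefficients with zeros to obtain $a\in F^m$.

For $0\le r<k$, let $m_r$ and $n_r$ count the integers congruent to $r$ modulo $k$ in $[0,m)$ and $[0,n)$ respectively. Partition $\{1,\dots,m\}$ into sets $J_r$ of size $m_r$, where $J_r$ contains exactly $n_r$ of the indices $1,\dots,n$. Let $\nu_r=\nu(a|_{J_r})$, with $\nu_r=0$ for an empty block. We claim that
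$$|V|\ge\min\Big\{p,\ 1+\sum_r\nu_r\Big\}.\tag{13}$$

Suppose not. Then $j=|V|$ is less than $p$, and $j=\sum j_r$ for some integers $0\le j_r\le\nu_r$. The polynomial $\Delta\prod_{c\in V}(f-c)$ vanishes on $A^m$. Hence $(\sum a_ix_i^k)^j\Delta\in(x_1^m,\dots,x_m^m)$.

Keep only the monomials in which, for every $r$ and every $i\in J_r$, the exponent of $x_i$ is congruent to $r$ modulo $k$. With $y_i=x_i^k$, one multihomogeneous component of what remains is
$$\pm\frac{j!}{\prod j_r!}\prod_r\left[\Big(\prod_{i\in J_r}x_i^r\Big)\Big(\sum_{i\in J_r}a_iy_i\Big)^{j_r}\Delta(y_i:i\in J_r)\right].$$
By the definition of $\nu_r$, it contains a monomial in which each $y_i$ with $i\in J_r$ has exponent less than $m_r$. All $x$-exponents of that monomial are less than $m$. This contradiction proves (13).

Put $d_r=n_r(m_r-n_r)$. Writing $n=k\alpha+s$ and $m-n=k\beta+t$, we find
$$\sum_rd_r=k\alpha\beta+\alpha t+\beta s+\max\{0,s+t-k\}=N.$$
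If $\nu_r\ge\min\{p-1,d_r\}$ for all $r$, then (13) proves the theorem.

Otherwise Lemma 14 gives a block with $\nu_r=p-2$, $d_r\ge p-1$ and $n_r\ge2$. Then $n>k$, so every block contains a nonzero entry.

If $m-n\ge2$, some other block also contains a zero. It is nonconstant and contributes at least $1$ to the sum in (13). Hence $|V|\ge p$.

If $m-n=1$, then Lemma 14 and $d_r\ge p-1$ give $n_r=p-1<n$. Some $p-1$ of the coefficients $a_1,\dots,a_n$ have nonzero sum, since otherwise all of them would be equal and $(p-1)a_1=0$. Choose the partition again, with these coefficients in $J_r$. Lemma 14 now gives $\nu_r\ge p-1$, and (13) gives $|V|\ge p$. ∎
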